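# A standard zero free region for Rankin–Selberg L-functions by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rankin–Selberg L-function $L(s,\pi\times\widetilde\pi)$ of a cuspidal automorphic representation $\pi$ of $GL(n)$ is shown to be $\gg 1/\log(|t|+2)$ throughout a standard zero free region. This contains a theorem of Goldfeld and Li. The proof is one application of the maximum modulus principle, and it uses only positivity, the simple pole, and polynomial growth.

## §1 Introduction

Let $\pi$ be a cuspidal automorphic representation of $GL(n,\mathbb A_F)$, where $F$ is a number field, and let $\widetilde\pi$ be its contragredient. The Rankin–Selberg L-function $L(s,\pi\times\widetilde\pi)$ does not vanish on $\Re(s)=1$ by [Shahidi, 1981], and [Brumley, 2006] gives a zero free region whose width is a negative power of $|t|+2$. Suppose that $F=\mathbb Q$ and that $\pi$ is unramified, and tempered outside a set of primes of Dirichlet density zero. Extending the Eisenstein series method of [Sarnak, 2004], the paper [Goldfeld–Li, 2018] obtains the effective lower bound and the zero free region

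$$|L(1+it,\pi\times\widetilde\pi)|\gg_\pi\frac1{(\log(|t|+2))^3},\qquad\qquad \sigma>1-\frac{c_\pi}{(\log(|t|+2))^5}.\tag{1.1}$$

Both exponents were lowered to $1$ in [Humphries, 2019] by a sieve argument, still assuming temperedness. That assumption was removed from the zero free region in [Humphries–Thorner, 2022] by the method of de la Vallée Poussin. A short axiomatic account is given in [Leung, 2024].

This last method gives the simplest earlier proof of (1.1) that we know, and it has two stages. First, the Hadamard factorization and Stirling's formula expand $L'/L$ as a sum over zeros, and a trigonometric inequality yields the zero free region. Second, one returns to the sum over zeros, bounds $L'/L$ in a smaller region, and integrates to bound $|L|$ from below (see [Humphries, 2019, §3]). The more elementary argument by Mertens' inequality and the mean value theorem [Titchmarsh, 1986, §3.6] gives only the exponents $7$ and $9$, and so does not reach (1.1).

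Here the lower bound is proved directly, in one stage. There is no Hadamard product, Borel–Carathéodory lemma, logarithmic derivative, count of zeros, or sieve. We prove the following two statements.

**Theorem 1.2** *Let $\pi$ be a cuspidal automorphic representation of $GL(n,\mathbb A_F)$. There is an effectively computable $c>0$, depending only on $\pi$, such that $L(\sigma+it,\pi\times\widetilde\pi)$ has no zeros in the region*

$$\sigma\;\ge\;1-\frac{c}{\log(|t|+2)},\qquad t\in\mathbb R.$$

**Theorem 1.3** *With $\pi$ and $c$ as in theorem 1.2, we have throughout the same region*

$$|L(\sigma+it,\pi\times\widetilde\pi)|\;\gg\;\frac1{\log(|t|+2)},$$

*with an effectively computable implied constant depending only on $\pi$.*

Theorem 1.2 is contained in theorem 1.3, so only the latter needs proof. At the pole, $|L|$ is read as $\infty$. If $f$ is a Maass cusp form in the space of $\pi$, then $L(s,f\times\widetilde f\,)=L(s,\pi\times\widetilde\pi)$. The two theorems therefore imply theorems 1.2 and 1.3 of [Goldfeld–Li, 2018], that is (1.1), for all real $t$. The statements themselves already follow from the works cited above, and only the proof is new.

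The argument turns on a function $\mathcal H$, defined in 3.5. We start from a product $D(s)$ of shifts of $L(s)=L(s,\pi\times\widetilde\pi)$ which has nonnegative coefficients and at most a triple pole at $s=1$. If the value $L(\beta+it)$ is small, we subtract it from the factors in which it occurs. To the right of a line $\Re(s)=1+\kappa$ this changes $|D|$ only by a bounded factor, but it creates an exact fourfold zero at $\beta$. Dividing out this zero and the pole gives $\mathcal H$. Theorem 4.1 says that $|\mathcal H(1+\kappa)|\ll D(1+\kappa)\log(|t|+2)$, and theorem 5.1 says that $|\mathcal H(1+\kappa)|\gg D(1+\kappa)/\kappa$. The unknown quantity $D(1+\kappa)$ cancels, which is why no power of the logarithm is lost.

The product $D$ is the one used in [Humphries–Thorner, 2022]. Playing four zeros against three poles is de la Vallée Poussin's idea; see [Iwaniec–Kowalski, 2004, Lemma 5.9 and Theorem 5.10] for its modern form. Replacing the Hadamard product by a local growth bound goes back to [Landau, 1924], where it is done through the Borel–Carathéodory lemma. The half disc estimate in §4 is a case of the classical two constants theorem, and we prove it directly. The step we have not seen elsewhere is the subtraction of the small value, followed by a maximum principle taken relative to $D(1+\kappa)$.

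No hypothesis on temperedness or ramification is needed. Unlike [Humphries–Thorner, 2022], we do not seek good uniformity in $\pi$.

## §2 Basic Notation:

Write $L(s):=L(s,\pi\times\widetilde\pi)$ for the product of the local factors at the finite places. Twisting $\pi$ by a power of $|\det|$ does not change $L(s)$, so we may take $\pi$ unitary. We quote two standard facts, and use nothing else about $\pi$.

**Positivity.** For $\Re(s)>1$ we have, with absolute convergence,

$$L(s)=\exp\Big(\sum_{m\ge2}\frac{b(m)}{m^s}\Big),\qquad b(m)\ge0.\tag{2.1}$$

For $\pi$ unramified over $\mathbb Q$, with Satake parameters $\alpha_{p,j}$, this is the formula $b(p^k)=\frac1k\big|\sum_j\alpha_{p,j}^k\big|^2$. See [Jacquet–Shalika, 1981] for the convergence and [Hoffstein–Ramakrishnan, 1995, Lemma a] for positivity in general.

**Pole and growth.** The function $(s-1)L(s)$ is entire, its value $R$ at $s=1$ is positive, and there is an effective constant $A=A(\pi)\ge1$ such that

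$$|(s-1)L(s)|\le\big(|\Im(s)|+2\big)^A,\qquad \tfrac12\le\Re(s)\le2.\tag{2.2}$$

This is a weak form of the convexity bound, which comes from the functional equation and the Phragmén–Lindelöf principle. The multiplicative constant has been absorbed into $A$. See [Harcos–Thorner, 2025, §3.2 and Lemma 3.2].

From (2.1) we get $L(\bar s)=\overline{L(s)}$, and for every $\kappa>0$,

$$L(1+\kappa)\ge1,\qquad\qquad |L(s)|\ge\frac1{L(1+\kappa)}\quad\text{for }\Re(s)\ge1+\kappa.\tag{2.3}$$

Because of the pole, we may fix $0<r\le\frac1{24}$ such that

$$|L(s)|\ge1\qquad\text{for }|s-1|\le3r.\tag{2.4}$$

Explicitly, (2.2) and Schwarz's lemma give $|(s-1)L(s)-R|\le4\cdot3^A|s-1|$ for $|s-1|\le\frac12$, so $r=3^{-A}R/24$ will do. Every constant below is an explicit function of $A$ and $r$, and is therefore effective.

## §3 The auxiliary function $\mathcal H$:

Let $0<\eta\le\frac12$ be a constant, to be chosen in §5. Fix $t\in\mathbb R$ and put

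$$T:=|t|+2,\qquad\delta:=\frac r{8\log T}<\frac r4,\qquad\kappa:=\eta\delta.$$

We suppose that there is a real number $\beta\ge1-\kappa$ for which $\varepsilon:=L(\beta+it)$ satisfies

$$|\varepsilon|<\frac1{2L(1+\kappa)},\tag{3.1}$$

and we shall reach a contradiction when $\eta$ is small. By (2.3) we have $\beta<1+\kappa$ and $|\varepsilon|<\frac12$. By (2.4) we then have $|\beta+it-1|>3r$. Hence

$$|\beta-1|\le\kappa,\qquad|t|\ge2r.\tag{3.2}$$

Define

$$D(s):=L(s)^3\,L(s+it)^2\,L(s-it)^2\,L(s+2it)\,L(s-2it).$$

Since $3+4\cos\theta+2\cos2\theta=(1+2\cos\theta)^2$, it follows from (2.1) that

$$D(s)=\exp\Big(\sum_{m\ge2}\frac{b(m)\big(1+2\cos(t\log m)\big)^2}{m^s}\Big),\qquad\Re(s)>1.\tag{3.3}$$

The coefficients are nonnegative, so

$$D(1+\kappa)\ge1,\qquad\qquad|D(s)|\le D(1+\kappa)\quad\text{for }\Re(s)\ge1+\kappa.\tag{3.4}$$

**Definition 3.5 (The function $\mathcal H$)** *We set*

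$$\mathcal H(s):=\big((s-1)L(s)\big)^3\left(\frac{L(s+it)-\varepsilon}{s-\beta}\right)^{2}\left(\frac{L(s-it)-\bar\varepsilon}{s-\beta}\right)^{2}L(s+2it)\,L(s-2it).$$

Both numerators vanish at $s=\beta$. The only possible poles of $\mathcal H$ are therefore $1\pm it$ and $1\pm2it$. By (3.2), $\mathcal H$ is holomorphic for $|\Im(s)|<2r$.

**Lemma 3.6** *For $\Re(s)\ge1+\kappa$ we have*

$$\frac1{16}\cdot\frac{|s-1|^3}{|s-\beta|^4}\,|D(s)|\;\le\;|\mathcal H(s)|\;\le\;\frac{81}{16}\cdot\frac{|s-1|^3}{|s-\beta|^4}\,|D(s)|.$$

**Proof of lemma 3.6:** In this half plane,

$$\mathcal H(s)=\frac{(s-1)^3}{(s-\beta)^4}\,D(s)\left(1-\frac{\varepsilon}{L(s+it)}\right)^2\left(1-\frac{\bar\varepsilon}{L(s-it)}\right)^2.$$

By (2.3) and (3.1), each of the two expressions in large parentheses has modulus between $\frac12$ and $\frac32$. $\square$

## §4 Upper bound for the function $\mathcal H$:

**Theorem 4.1 (Upper bound for $\mathcal H$)** *There is a constant $B>0$, depending only on $A$ and $r$, such that*

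$$\boxed{\;|\mathcal H(1+\kappa)|\le81\,e^{B/4}\cdot\frac{D(1+\kappa)}{\delta}.\;}$$

**Proof of theorem 4.1:** Write $s=1+\delta+rw$, where $w$ lies in the half disc $|w|\le1,\ \Re(w)\le0$. Then $|\Im(s)|\le r$ and $\frac12\le\Re(s)\le2$, so $\mathcal H(s)$ is holomorphic there. Put $M:=81D(1+\kappa)/\delta$. By (3.4) we have $M\ge1$.

*The diameter.* Here $\Re(s)=1+\delta$, so $|s-1|\ge\delta\ge2\kappa$, and hence $|s-\beta|\ge\frac12|s-1|$. Lemma 3.6 and (3.4) give

$$|\mathcal H(s)|\le\frac{81\,D(1+\kappa)}{|s-1|}\le M.$$

*The arc.* Here $|s-\beta|\ge r-\delta-\kappa\ge r/2$. For $|j|\le2$ we have $|\Im(s+ijt)|+2\le2T\le T^2$. For $j=\pm1,\pm2$ we also have $|s+ijt-1|\ge|t|-r\ge r$. Thus (2.2) gives $|(s-1)L(s)|\le T^{2A}$ and $|L(s+ijt)|\le T^{2A}/r$ for $j=\pm1,\pm2$. As $|\varepsilon|<\frac12$ and $T\ge2$, definition 3.5 yields

$$|\mathcal H(s)|\le2^8r^{-10}T^{18A}\le T^B,\qquad B:=18A+8+10\log_2(1/r).$$

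Now consider the holomorphic function

$$g(w):=\mathcal H(1+\delta+rw)\;T^{B(2w+w^2)}.$$

Let $w=x+iy$. On the diameter, $\Re(2w+w^2)=-y^2\le0$. On the arc, $\Re(2w+w^2)=2x(1+x)-1\le-1$. So $|g|\le M$ on the whole boundary, and by the maximum modulus principle $|g|\le M$ in the half disc.

The point $s=1+\kappa$ corresponds to $w=(\kappa-\delta)/r\in(-1,0)$. There $2w+w^2\ge-2\delta/r=-1/(4\log T)$. Hence $|\mathcal H(1+\kappa)|\le e^{B/4}M$. $\square$

## §5 Lower bound for the function $\mathcal H$:

**Theorem 5.1 (Lower bound for $\mathcal H$)** *We have*

$$\boxed{\;|\mathcal H(1+\kappa)|\ge\frac1{256}\cdot\frac{D(1+\kappa)}{\kappa}.\;}$$

**Proof of theorem 5.1:** Take $s=1+\kappa$ in lemma 3.6. Then $|s-1|=\kappa$ and $0<s-\beta\le2\kappa$. $\square$

**Proof of theorem 1.3:** Comparing theorems 4.1 and 5.1 and cancelling $D(1+\kappa)$, we find

$$\eta=\frac\kappa\delta\ge\frac{e^{-B/4}}{81\cdot256}.$$

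The constant $B$ does not depend on $\eta$, $t$ or $\beta$. We may therefore choose $\eta:=10^{-5}e^{-B/4}$, and this inequality is then false. So, for every real $t$, no $\beta\ge1-\kappa$ satisfies (3.1).

Put $c:=\eta r/8$, so that $\kappa=c/\log(|t|+2)$. By (2.2) we have $L(1+\kappa)\le2^A/\kappa$. We conclude that

$$|L(\sigma+it)|\;\ge\;\frac1{2L(1+\kappa)}\;\ge\;\frac{2^{-A-1}\,c}{\log(|t|+2)}\qquad\text{for all }\ \sigma\ge1-\frac c{\log(|t|+2)}.$$

This proves theorem 1.3, and with it theorem 1.2. $\square$
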